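\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\oE}{\overline{\mathcal{E}}}
\newcommand{\oW}{\overline{W}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\exc}{e_{\rm xc}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\arsinh}{\operatorname{arsinh}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\title[Kohn-Sham theory for non-convex functionals]
{Kohn-Sham theory for non-convex functionals:\\ BLYP and B3LYP ground states exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

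\begin{document}

\begin{abstract}
We study the Kohn-Sham model with the exchange-correlation functionals BLYP
and B3LYP. These are not convex in the gradient of the density, and the energy
is not weakly lower semicontinuous. We prove that every neutral or positively
charged closed-shell molecule nevertheless has a ground state. We also prove
H\"older continuity of the orbitals, a lower bound on the gradient of the
density, and compactness of minimizing sequences in $H^1$.
\end{abstract}

\maketitle

\section{Introduction and results}

The subject of this paper is a closed-shell molecule with $N=2n$ electrons and
nuclei of charges $Z_1,\dots,Z_K>0$, fixed at $R_1,\dots,R_K\in\R^3$. We put
$Z=\sum_kZ_k$ and $V(x)=-\sum_kZ_k|x-R_k|^{-1}$. In Kohn-Sham theory \cite{KS}
the electrons are described by orbitals
$\Phi=(\varphi_1,\dots,\varphi_n)^T\in H^1(\R^3;\R^n)$, with density
$\rho=|\Phi|^2$. In atomic units, their energy is
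\begin{equation}\label{eq:E}
 \cE(\Phi)=\frac12\int|\nabla\Phi|^2+\int V\rho+\cI(\Phi)
 +\int\exc(\rho,|\nabla\rho|)\,,
\end{equation}
where
\begin{equation}\label{eq:I}
 \cI(\Phi)=\frac12\iint
 \frac{|\Phi(x)|^2|\Phi(y)|^2-\frac{a_0}{2}\big(\Phi(x)\cdot\Phi(y)\big)^2}{|x-y|}\,dx\,dy\,.
\end{equation}
The term $\cI$ is the direct Coulomb energy plus a fraction $a_0\in[0,1]$ of
the Hartree-Fock exchange energy. Its integrand is non-negative. The function
$\exc$ is the semilocal exchange-correlation energy density. One speaks of a
\emph{generalized gradient approximation} if $a_0=0$, and of a \emph{hybrid}
if $a_0>0$.

The orbitals are orthogonal and carry two electrons each. With the Gram matrix
$\Gamma(\Phi)=\int\Phi\Phi^T$, the \emph{Kohn-Sham ground state energy} is
therefore
\begin{equation}\label{eq:EKS}
 E^{\rm KS}:=\inf\{\,\cE(\Phi)\,|\,\Phi\in\cM\,\}\,,\qquad
 \cM:=\{\,\Phi\in H^1(\R^3;\R^n)\,|\,\Gamma(\Phi)=2\,\}\,.
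\end{equation}

When $\exc$ depends on $\rho$ only, existence of minimizers goes back to
Le~Bris \cite{LeBris} and, for fractional occupation numbers, to Anantharaman
and Canc\`es \cite{AC}. See \cite{Gontier} for the spin-polarized case, and
\cite{CGP,Man} for recent work in other settings. For gradient corrections the
closest earlier result is \cite[Theorem~2]{AC}. It treats $N=2$ and $a_0=0$,
and it assumes that the von Weizs\"acker term $|\nabla\rho|^2/(8\rho)$ plus
$\exc$ is increasing and convex in $|\nabla\rho|$.

This assumption fails for Becke's exchange functional \cite{B88}. It therefore
fails for BLYP \cite{B88,LYP} and for the hybrid B3LYP \cite{B93,SDCF}, two of
the standard tools of computational chemistry. We have found no existence
result for these models in the literature, even for two electrons. Our purpose
is to prove one, for all even $N\le Z$ and with the published parameters.

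We now specify the functionals. They have the form
\begin{equation}\label{eq:exc}
 \exc(\rho,q)=g(\rho)+\ell(\rho)\frac{q^2}{8\rho}
 -\rho^{4/3}F\big(q\rho^{-4/3}\big)\quad(\rho>0)\,,\qquad\exc(0,0)=0\,,
\end{equation}
and we make three assumptions. The first two are:
\begin{enumerate}
\item[(A1)] $g,\ell\in C^\infty(0,\infty)$, $g(0+)=0$, and, for some constants
 $c_0,C>0$ and $\ell_0<1$,
 \[
  g(\rho)\le-c_0\rho^{4/3},\quad|g'(\rho)|\le C\rho^{1/3},\quad
  0\le\ell(\rho)\le\ell_0\,,\quad|\rho\,\ell'(\rho)|\le C\,.
 \]
\item[(A2)] $F\in C^\infty(\R)$ is even, $F(0)=0$, $sF''(s)$ is bounded,
 $F'(s)\to0$ as $s\to\infty$, and $(F'(s)/s)'<0$ for $s>0$.
\end{enumerate}
In particular $F'>0$ on $(0,\infty)$, and $F''(0)>0$. Define
\[
 W(\rho,q):=\frac{q^2}{8\rho}+\exc(\rho,q)\,.
\]
Then, with $s=q\rho^{-4/3}$,
\begin{equation}\label{eq:Wq}
 \frac{\partial_qW(\rho,q)}{q}=\frac{1+\ell(\rho)}{4\rho}-\rho^{-4/3}\,\frac{F'(s)}{s}\,.
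\end{equation}
The right side is strictly increasing in $q$, and positive for large $q$. Hence
$W(\rho,\cdot)$ has a unique minimum point $q_0(\rho)\in[0,\infty)$, and
$q_0(\rho)>0$ exactly when $\rho$ lies in the open set
\[
 \cN:=\big\{\,\rho>0\,\big|\,\rho^{1/3}(1+\ell(\rho))<4F''(0)\,\big\}\,.
\]
This set contains all small densities. For $\rho\in\cN$ the function
$\xi\mapsto W(\rho,|\xi|)$ on $\R^3$ has a strict local maximum at $\xi=0$, so
it is not convex. The third assumption is a concavity condition:
\begin{enumerate}
\item[(A3)] For all $\rho\in\cN$,
 $\ \frac{d^2}{dt^2}\,\exc\big(t\rho,\,tq_0(\rho)\big)\big|_{t=1}<0$.
\end{enumerate}

The examples we have in mind are the following. With $\beta=0.0042$, Becke's
gradient correction is
\begin{equation}\label{eq:B88}
 F(s)=2^{-1/3}a_x\,G(2^{1/3}s)\,,\qquad G(x)=\frac{\beta x^2}{1+6\beta x\arsinh x}\,.
\end{equation}
We take the Lee-Yang-Parr correlation energy in its usual form, without second
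derivatives \cite{MSSP}. Let $\mathsf a=0.04918$, $\mathsf b=0.132$,
$\mathsf c=0.2533$, $\mathsf d=0.349$, and write $z=\mathsf c\rho^{-1/3}$ and
$j=\mathsf d/(\mathsf d+\rho^{1/3})$. For closed shells,
\begin{align}
 g(\rho)&=-(1-a_0)c_x\rho^{4/3}
 -a_c\,\mathsf a\rho\,(1-j)\big(1+\mathsf bC_F\ee^{-z}\big)
 +a_v\,\rho\,\epsilon_{\rm VWN}(\rho)\,,\label{eq:g}\\
 \ell(\rho)&=a_c\,\frac{\mathsf{ab}}{9\,\mathsf{cd}}\,\ee^{-z}zj\,(3+7z+7j)\,,\label{eq:l}
\end{align}
where $c_x=\frac34(3/\pi)^{1/3}$ and $C_F=\frac3{10}(3\pi^2)^{2/3}$. The local
correlation energy of \cite{VWN} is determined by $\epsilon_{\rm VWN}(0+)=0$
and
\begin{equation}\label{eq:VWN}
 \rho\,\epsilon_{\rm VWN}'(\rho)=-\frac{b_0\,(1+b_1y)}{1+b_1y+b_2y^2+b_3y^3}\,,
 \qquad y=\Big(\frac{3}{4\pi\rho}\Big)^{1/6}.
\end{equation}
We only use that $b_0,\dots,b_3>0$, which is true for both parameter sets in
common use. The choice $(a_0,a_x,a_c,a_v)=(0,1,1,0)$ is BLYP, and
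$(0.20,0.72,0.81,0.19)$ is B3LYP.

\begin{proposition}\label{prop:B3LYP}
Let $0\le a_0\le\frac12$, $0<a_x\le1-a_0$, $0\le a_c\le1$ and $a_v\ge0$. Then
\eqref{eq:B88}--\eqref{eq:VWN} satisfy {\rm(A1)--(A3)}. For BLYP and B3LYP,
$\cN\supset(0,2\cdot10^{-5}]$.
\end{proposition}

The proof is in Appendix~\ref{app:B3LYP}.

We shall enlarge the problem \eqref{eq:EKS} in two ways. First, we allow the
orbitals to lose charge, by passing to the convex set
\[
 \cK:=\{\,\Phi\in H^1(\R^3;\R^n)\,|\,\Gamma(\Phi)\le2\,\}\,.
\]
Secondly, we replace $W$ by its convex envelope in the gradient,
\begin{equation}\label{eq:Wbar}
 \oW(\rho,q):=W\big(\rho,\max\{q,q_0(\rho)\}\big)=\min_{q'\ge q}W(\rho,q')\,.
\end{equation}
For $q\le q_0(\rho)$ this equals $m(\rho):=\min_{q'}W(\rho,q')$. For
$p\in\R^n\setminus\{0\}$ and $X\in\R^{n\times3}$, let
$X^\perp=X-|p|^{-2}pp^TX$ and
\[
 \cW(p,X):=\tfrac12|X^\perp|^2+\oW\big(|p|^2,2|X^Tp|\big)\,,\qquad
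 \cW(0,X):=\tfrac12|X|^2.
\]
The \emph{relaxed energy} and its infimum are
\begin{equation}\label{eq:Ebar}
 \oE(\Phi):=\int\cW(\Phi,\nabla\Phi)+\int V\rho+\cI(\Phi)\,,\qquad
 \overline E:=\inf_{\cK}\oE\,.
\end{equation}
Since $\frac12|\nabla\Phi|^2=\frac12|(\nabla\Phi)^\perp|^2+|\nabla\rho|^2/(8\rho)$
where $\rho>0$, and $\nabla\Phi=0$ a.e.\ where $\rho=0$,
\begin{equation}\label{eq:gap}
 \cE(\Phi)-\oE(\Phi)=\int_{\{\rho>0\}}(W-\oW)(\rho,|\nabla\rho|)\ge0\,.
\end{equation}

We can now state our result.

\begin{theorem}\label{thm:main}
Let $N\le Z$ be a positive even integer, let $a_0\in[0,1]$, and assume
{\rm(A1)--(A3)}. In particular, the functional may be BLYP or B3LYP.

Then the Kohn-Sham problem \eqref{eq:EKS} has a minimizer. In fact
$E^{\rm KS}=\overline E$, and the problems \eqref{eq:EKS} and \eqref{eq:Ebar}
have the same minimizers. Moreover:
\begin{itemize}
\item[(i)] Every minimizer is bounded and uniformly H\"older continuous on $\R^3$.
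\item[(ii)] The density of every minimizer satisfies
 \begin{equation}\label{eq:lower}
  |\nabla\rho|\ge q_0(\rho)\quad\text{a.e.\ on }\{\rho>0\}\,.
 \end{equation}
\item[(iii)] Every minimizing sequence for \eqref{eq:EKS} has a subsequence
 which converges strongly in $H^1(\R^3;\R^n)$ to a minimizer.
\end{itemize}
\end{theorem}

\begin{remark}
\begin{enumerate}[\rm(i)]
\item The functional $\cE$ is not weakly lower semicontinuous on $H^1$. Indeed,
 let $|\Phi|^2$ equal a constant $\rho_1\in\cN$ on a ball $B$. Multiply $\Phi$
 on $B$ by the positive function which turns the density into
 $\rho_1+q_0(\rho_1)\operatorname{dist}(x,\partial B\cup k^{-1}\mathbb Z^3)$.
 As $k\to\infty$ these states converge weakly to $\Phi$, but their energies
 tend to $\cE(\Phi)-|B|\,(W(\rho_1,0)-m(\rho_1))<\cE(\Phi)$. Part {\rm(iii)}
 of the theorem says that such oscillations never persist along a minimizing
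 sequence.
\item By \eqref{eq:lower}, the density has no critical point with value in
 $\cN$ near which it is $C^1$. So the non-convexity leaves a trace: a saddle
 point of low density, for instance between two distant atoms, must be a
 singular point of $\rho$.
\item The plan of the proof comes from the treatment of pseudorelativistic
 Hartree-Fock atoms by Dall'Acqua, \O stergaard S\o rensen and Stockmeyer
 \cite{DSS}, which builds on \cite{LS,Lieb}. One solves a relaxed problem,
 shows that no charge is missing, and then removes the relaxation by
 exhibiting a direction in which the energy is strictly concave. In \cite{DSS}
 this direction moves charge between two partly occupied orbitals. Here it
 raises or lowers the density in a small ball.
\item Perturbation by cones or pyramids is a known device for scalar non-convex
 integrals \cite{Cellina,Friesecke,Sychev,CP}. Concavity as a substitute for
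 convexity appears in \cite{CC}. The difficulty in our case is that the
 problem is a constrained, non-local system, and that the first variation must
 be controlled to one more order than the energy space provides. We also use
 concentration-compactness \cite{Lions}, Morrey's comparison with harmonic
 functions, and, for part {\rm(iii)}, an idea of Visintin \cite{Visintin}.
\item We make no claim about spin-polarized models, about negative ions, or
 about correlation functionals which are not of the form \eqref{eq:exc}, such
 as that of Perdew, Burke and Ernzerhof.
\end{enumerate}
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}

The hypotheses of Theorem~\ref{thm:main} are in force throughout this section.
The letters $c,C$ denote positive constants which may change from line to
line. The elementary properties of $\oW$ and $\cW$ are collected in
Lemma~\ref{lem:W}, and the standard results {\rm(T1)--(T6)} that we quote are
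listed after it, in Appendix~\ref{app:lemmata}. We shall often use that, for
every $\eta\in(0,1)$,
\begin{equation}\label{eq:bounds}
 \frac{1-\eta}{2}|X|^2-\eta|p|^2-C_\eta|p|^{8/3}\le\cW(p,X)
 \le\frac{1+\ell_0}{2}|X|^2-c_0|p|^{8/3}.
\end{equation}

\subsection{Existence of the Kohn-Sham minimizer}

The first part of the theorem rests on two lemmas.

\begin{lemma}\label{lem:relaxed}
The infimum $\overline E$ is finite. Every minimizing sequence for
\eqref{eq:Ebar} has a subsequence which converges, weakly in $H^1$ and strongly
in $L^2$, to a minimizer of \eqref{eq:Ebar} belonging to $\cM$.
\end{lemma}

\begin{lemma}\label{lem:pure}
The density of every minimizer of \eqref{eq:Ebar} satisfies \eqref{eq:lower}.
\end{lemma}

We first draw the conclusion from these lemmas, and prove them afterwards.

\begin{proof}[Proof of the first part of Theorem~\ref{thm:main}, and of {\rm(ii)}]
By \eqref{eq:gap}, and since $\cM\subset\cK$, we have $\overline E\le E^{\rm KS}$.
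By Lemma~\ref{lem:relaxed} the problem \eqref{eq:Ebar} has minimizers. Let
$\Phi$ be any of them. The same lemma, applied to the constant sequence, gives
$\Phi\in\cM$. By Lemma~\ref{lem:pure} and \eqref{eq:Wbar}, the integrand in
\eqref{eq:gap} vanishes a.e. Hence $\cE(\Phi)=\overline E$, so
$E^{\rm KS}=\overline E$ and $\Phi$ minimizes \eqref{eq:EKS}. Conversely, any
minimizer $\Psi$ of \eqref{eq:EKS} satisfies $\oE(\Psi)\le\cE(\Psi)=\overline E$,
so it minimizes \eqref{eq:Ebar}. Part (ii) is now Lemma~\ref{lem:pure}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:relaxed}]
On $\cK$, the inequalities of H\"older, Sobolev and Hardy give
$\int|\Phi|^{8/3}+\int|V|\rho\le C\|\nabla\Phi\|_2$. By \eqref{eq:bounds} and
$\cI\ge0$, it follows that $\overline E$ is finite and that a minimizing
sequence $\{\Phi_k\}$ is bounded in $H^1$. We may assume that $\Phi_k\to\Phi$
weakly in $H^1$, strongly in $L^2_{\rm loc}$, and a.e. Then $\Phi\in\cK$, so
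$\alpha:=\|\Phi\|_2^2\le N$. The main point is to show that $\alpha=N$.

Let $\oE_0$ be the functional $\oE$ with $V=0$. If $\Psi_1,\Psi_2$ have
disjoint supports, then $\Gamma(\Psi_1+\Psi_2)=\Gamma(\Psi_1)+\Gamma(\Psi_2)$
and
\begin{equation}\label{eq:glue}
 \oE(\Psi_1+\Psi_2)\le\oE(\Psi_1)+\oE(\Psi_2)
 +\iint\frac{|\Psi_1(x)|^2|\Psi_2(y)|^2}{|x-y|}\,dx\,dy\,.
\end{equation}
Cutting off a function outside a large ball decreases its Gram matrix and, by
\eqref{eq:bounds}, changes its energy arbitrarily little. Cutting off two
functions and translating one of them to infinity, we get from \eqref{eq:glue}
that, for all $\Psi,\Psi'\in H^1$,
\begin{equation}\label{eq:sub}
 \overline E\le\oE(\Psi)+\oE_0(\Psi')\quad\text{if}\quad\Gamma(\Psi)+\Gamma(\Psi')\le2\,.
\end{equation}

Assume now that $\alpha<N$. By (T1), after passing to a subsequence, one of the
following holds:
\begin{enumerate}
\item[(a)] $\Phi_k\to\Phi$ in $L^{8/3}(\R^3)$;
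\item[(b)] there are points $y_k$ with $|y_k|\to\infty$ such that
 $\Phi_k(\cdot+y_k)\rightharpoonup\Theta\ne0$ in $H^1$.
\end{enumerate}
Let $h_k=|\nabla\Phi_k|^2+|\Phi_k|^2+|\Phi_k|^{8/3}$. We may assume that
$h_k\,dx$ converges vaguely to a finite measure $\mu_1$ and, in case (b), that
$h_k(\cdot+y_k)\,dx$ converges vaguely to a finite measure $\mu_2$. In case (a)
put $\mu_2=0$. Then
\[
 \delta(R):=(\mu_1+\mu_2)(\{|x|\ge R\})\to0\quad\text{as }R\to\infty\,.
\]

Let $R>2\max_k|R_k|$ be an integer. Given $k$ and a point $y$, choose an
integer $r\in[R,2R-1]$ such that
\[
 \int_{r\le|x-y|\le r+1}h_k\le\frac1R\int_{R\le|x-y|\le2R}h_k\,,
\]
and put $\chi^y(x)=\cos\big(\frac\pi2\min\{(|x-y|-r)_+,1\}\big)$. Let
$\chi_1=\chi^0$. Let $\chi_2=0$ in case (a), and $\chi_2=\chi^{y_k}$ in case
(b). For large $k$ these two functions have disjoint supports, and we put
$\chi_3=(1-\chi_1^2-\chi_2^2)^{1/2}$ and $\Psi_{i,k}=\chi_i\Phi_k$. Then
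$\sum_i\Gamma(\Psi_{i,k})=\Gamma(\Phi_k)\le2$.

We compare energies. Since $\sum_i\chi_i(x)^2\chi_i(y)^2\le1$, we have
$\sum_i\cI(\Psi_{i,k})\le\cI(\Phi_k)$. Outside the chosen shells,
$\sum_i\cW(\Psi_{i,k},\nabla\Psi_{i,k})=\cW(\Phi_k,\nabla\Phi_k)$. On the
shells all these terms are bounded in absolute value by $Ch_k$, because of
\eqref{eq:bounds} and $|\nabla\chi_i|\le\pi/2$. Finally,
\[
 \lim_k\int_{|x|\ge R}|V||\Phi_k|^2=\int_{|x|\ge R}|V||\Phi|^2\le C\delta(R)/R\,.
\]
Altogether, with $C$ independent of $R$,
\begin{equation}\label{eq:cut}
 \limsup_k\big\{\oE(\Psi_{1,k})+\oE_0(\Psi_{2,k})+\oE_0(\Psi_{3,k})\big\}
 \le\overline E+C\,\frac{\delta(R)}R\,.
\end{equation}
Note also that $\limsup_k\|\Psi_{1,k}\|_2^2\le\alpha$.

Consider case (a). By \eqref{eq:bounds},
\[
 \liminf_k\oE_0(\Psi_{3,k})\ge-\eta N-C_\eta\int_{|x|\ge R}|\Phi|^{8/3}
\]
for every $\eta$. So \eqref{eq:cut} gives
$\limsup_k\oE(\Psi_{1,k})\le\overline E+o(1)$ as $R\to\infty$. For large $k$,
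the non-negative matrix $2-\Gamma(\Psi_{1,k})$ has trace at least
$(N-\alpha)/2$. It therefore dominates $\varepsilon vv^T$ for some unit vector
$v$ and all $\varepsilon\le(N-\alpha)/(2n)$. Fix $\psi\in C_0^\infty(\R^3)$
with $\|\psi\|_2=1$, and let $\Psi'=\varepsilon^{1/2}L^{-3/2}\psi(\cdot/L)\,v$.
Then $\Gamma(\Psi')=\varepsilon vv^T$ and, by \eqref{eq:bounds},
\[
 \oE_0(\Psi')\le C\varepsilon L^{-2}+C\varepsilon^2L^{-1}-c\,\varepsilon^{4/3}L^{-1}.
\]
Choosing first $\varepsilon$ small and then $L$ large, we make the right side a
negative number independent of $v$, $k$ and $R$. This contradicts
\eqref{eq:sub} for large $R$ and $k$.

Consider case (b). Since $\alpha<Z$, we can fix $A>4$ such that
\[
 \sigma:=\frac{Z}{A+3}-\frac{\alpha}{A-4}>0\,.
\]
Translate $\Psi_{2,k}$ so that $y_k$ is moved to a point at distance $AR$ from
the origin, and call the result $\widetilde\Psi_{2,k}$. Its support is at
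distance at least $(A-4)R$ from that of $\Psi_{1,k}$, and lies within distance
$(A+3)R$ of every nucleus. By \eqref{eq:glue},
\[
 \oE(\Psi_{1,k}+\widetilde\Psi_{2,k})\le\oE(\Psi_{1,k})+\oE_0(\Psi_{2,k})
 +\frac{\|\Psi_{2,k}\|_2^2}{R}\Big(\frac{\|\Psi_{1,k}\|_2^2}{A-4}-\frac Z{A+3}\Big)\,.
\]
Apply \eqref{eq:sub} with $\Psi=\Psi_{1,k}+\widetilde\Psi_{2,k}$ and
$\Psi'=\Psi_{3,k}$. Letting $k\to\infty$ and using \eqref{eq:cut}, we find
\[
 \sigma\int_{|x|\le R}|\Theta|^2\le C\delta(R)\,,
\]
which is false for large $R$.

Hence $\alpha=N$. So $\Gamma(\Phi)=2$, and $\Phi_k\to\Phi$ in $L^p$ for
$2\le p<6$. It follows that $\int V|\Phi_k|^2\to\int V|\Phi|^2$ and
$\cI(\Phi_k)\to\cI(\Phi)$. Let $\nu_x$ be the Young measure of a subsequence of
$\{\nabla\Phi_k\}$. Apply (T2) to the non-negative, lower semicontinuous
function $\cW(p,X)+C(|p|^2+|p|^{8/3})$, and then Jensen's inequality. This
gives
\begin{equation}\label{eq:Jensen}
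 \lim_k\int\cW(\Phi_k,\nabla\Phi_k)\ge\iint\cW(\Phi(x),X)\,d\nu_x(X)\,dx
 \ge\int\cW(\Phi,\nabla\Phi)\,.
\end{equation}
Thus $\oE(\Phi)\le\overline E$, and $\Phi$ is a minimizer. For later use we
note that both inequalities in \eqref{eq:Jensen} must then be equalities.
\end{proof}

The proof of Lemma~\ref{lem:pure} needs some regularity, which we establish
next.

\subsection{Regularity of the Kohn-Sham orbitals}

In this subsection and the next, $\Phi\in\cM$ is a minimizer of
\eqref{eq:Ebar}, and $\rho=|\Phi|^2$. The first lemma gives
Theorem~\ref{thm:main}\,(i).

\begin{lemma}\label{lem:holder}
$\Phi$ is bounded and uniformly H\"older continuous on $\R^3$.
\end{lemma}

\begin{proof}
Let $B_r$ be a ball of radius $r\le r_0$ with arbitrary fixed center, and put
$D(r)=\int_{B_r}|\nabla\Phi|^2$. The constants below, including the small
number $r_0$, do not depend on the center. Let $\Psi$ be harmonic in $B_r$ and
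equal to $\Phi$ outside. Then $\|\nabla\Psi\|_2\le\|\nabla\Phi\|_2$ and
$\|\nabla(\Psi-\Phi)\|_2^2\le D(r)$.

A spherical harmonic of degree $l$, normalized in $L^2$ of the unit sphere, has
tangential Dirichlet integral $l(l+1)$, and its harmonic extension has
Dirichlet integral $l$. Hence, for a.e.\ $r$,
\begin{equation}\label{eq:harm}
 \int_{B_r}|\nabla\Psi|^2\le\frac r2\int_{\partial B_r}|\nabla\Phi|^2=\frac r2D'(r)\,.
\end{equation}
Since $\Phi$ and $\Psi$ are bounded in $L^6$,
\[
 \int_{B_r}\big(|\Phi|^2+|\Psi|^2\big)\le Cr^2,\qquad\int_{B_r}|\Phi|^{8/3}\le Cr^{5/3}.
\]
In particular $t\Psi\in\cK$ for $t=1-Cr^2$. By minimality and
Lemma~\ref{lem:W}\,(iii),
\[
 \oE(\Phi)\le\oE(t\Psi)\le\oE(\Psi)+Cr^2.
\]
The potential $|\Psi|^2*|\cdot|^{-1}$ is bounded, by Hardy's inequality, and
the integrand in \eqref{eq:I} is non-negative. So $\cI(\Psi)\le\cI(\Phi)+Cr^2$.
Furthermore,
\[
 \Big|\int V\big(|\Psi|^2-|\Phi|^2\big)\Big|
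 \le\|V\|_{L^{3/2}(B_r)}\|\Psi-\Phi\|_6\|\Psi+\Phi\|_6
 \le CrD(r)^{1/2}\le\frac\eta2D(r)+C_\eta r^2.
\]
Combining these estimates with \eqref{eq:bounds} and \eqref{eq:harm}, we obtain
\[
 (1-2\eta)D(r)\le\frac{1+\ell_0}{2}\,rD'(r)+C_\eta r^{5/3}.
\]
As $\ell_0<1$, we can fix $\kappa\in(1,5/3)$ with $\kappa<2/(1+\ell_0)$. For
small $\eta$ we get $\kappa D\le rD'+Cr^{5/3}$, that is,
$(r^{-\kappa}D)'\ge-Cr^{2/3-\kappa}$. Integration from $r$ to $r_0$ yields
$D(r)\le Cr^\kappa$. By (T3), $\Phi$ is uniformly H\"older continuous. Being
in $L^2$, it is then bounded.
\end{proof}

The set $\Omega:=\{\rho>0\}\setminus\{R_1,\dots,R_K\}$ is therefore open. On
$\Omega$ we write $\Phi=\sqrt\rho\,\omega$, with $|\omega|=1$.

To avoid differentiating $\oW$, we use a smooth function which touches it from
above. Let
\[
 \zeta(x):=\big(q_0(\rho(x))^2-|\nabla\rho(x)|^2\big)_+^{1/2},\qquad
 \widetilde W(x,u,\xi):=W\big(u,(|\xi|^2+\zeta(x)^2)^{1/2}\big)\,.
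\]
The function $\zeta$ is bounded on $\Omega$, by Lemma~\ref{lem:W}\,(i). By
\eqref{eq:Wbar},
\begin{equation}\label{eq:major}
 \oW(u,|\xi|)\le\widetilde W(x,u,\xi)\,,\quad\text{with equality at }
 (u,\xi)=(\rho(x),\nabla\rho(x))\,.
\end{equation}
By (A2), $\mathbf s\mapsto F(|\mathbf s|)$ is a $C^2$ function on $\R^4$ with
bounded gradient, and its Hessian is $O((1+|\mathbf s|)^{-1})$. Put
$a(u)=(1+\ell(u))/(4u)$. For $u$ in a compact subset of $(0,\infty)$ it follows
that
\begin{gather}
 |\partial_u^i\partial_\xi^j\widetilde W|\le C(1+|\xi|)^{2-j}\quad(i+j\le2)\,,\label{eq:C2}\\
 |\partial_\xi\widetilde W-a(u)\xi|\le C\,,\qquad
 \big|\partial_u\widetilde W-\tfrac12a'(u)|\xi|^2\big|\le C(1+|\xi|)\,.\label{eq:C1}
\end{gather}

The next lemma removes the constraint for local perturbations.

\begin{lemma}\label{lem:mult}
Every point of $\Omega$ is the center of a ball $B\Subset\Omega$ with the
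following property. There is a symmetric matrix $\Lambda$ such that
$\cL(\Psi):=\oE(\Psi)-\Tr[\Lambda\Gamma(\Psi)]$ satisfies
\begin{equation}\label{eq:mult}
 \cL(\Psi)\ge\cL(\Phi)-C\|\Psi-\Phi\|_1\|\Psi-\Phi\|_2
\end{equation}
whenever $\Psi-\Phi\in H^1_0(B;\R^n)$ and $\|\Psi-\Phi\|_\infty$ is small
enough.
\end{lemma}

\begin{proof}
Let $x_0\in\Omega$. The $\varphi_i$ are linearly independent on
$\Omega\setminus\{x_0\}$. So there is
$\theta\in C_0^\infty(\Omega\setminus\{x_0\};\R^n)$ such that
$\int\theta\Phi^T$ is the identity matrix. Choose $B\Subset\Omega$ centered at
$x_0$ and disjoint from $\supp\theta$.

Let $\Psi$ be as in the statement and put $\Xi=\Gamma(\Psi)-2$. Then
$|\Xi|\le C\|\Psi-\Phi\|_1\le C\|\Psi-\Phi\|_2$. For a symmetric matrix $S$,
\[
 \Gamma(\Psi+S\theta)=2+\Xi+2S+S\,\Gamma(\theta)\,S\,.
\]
By the inverse function theorem there is a symmetric
$S=-\frac12\Xi+O(|\Xi|^2)$ for which $\Psi+S\theta\in\cM$.

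Next, \eqref{eq:major}, \eqref{eq:C2} and Taylor's formula give a symmetric
matrix $\Lambda$ such that, for all small symmetric $S$,
\[
 \oE(\Phi+S\theta)-\oE(\Phi)\le2\Tr[\Lambda S]+C|S|^2.
\]
If $\Phi$ is replaced by $\Psi$ on the left side, the contribution of the local
terms does not change, since $B\cap\supp\theta=\emptyset$. The contribution of
the quartic form $\cI$ changes by a sum of terms, each containing a factor
$S\theta$ and a factor $\Psi-\Phi$. All factors are bounded in
$L^2\cap L^\infty$, so this change is at most $C|S|\,\|\Psi-\Phi\|_2$.
Therefore
\[
 \oE(\Phi)\le\oE(\Psi+S\theta)\le\oE(\Psi)-\Tr[\Lambda\Xi]+C|\Xi|\,\|\Psi-\Phi\|_2\,,
\]
which gives \eqref{eq:mult}.
\end{proof}

We record what \eqref{eq:mult} says when only the density is varied. Let
$\phi\in H_0^1(B)$ be small in $L^\infty$, and let $\Psi=\sqrt{\rho+\phi}\,\omega$
on $B$ and $\Psi=\Phi$ elsewhere. On $B$ we have
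$|(\nabla\Psi)^\perp|^2=(\rho+\phi)|\nabla\omega|^2$. Thus this term, the
nuclear attraction and $\Gamma(\Psi)$ are affine in $\phi$, and $\cI(\Psi)$ is
quadratic in $\phi$. Hence
\begin{multline}\label{eq:scalar}
 \int_B\Big\{\oW\big(\rho+\phi,|\nabla(\rho+\phi)|\big)-\oW(\rho,|\nabla\rho|)+P\phi\Big\}\\
 \ge-C\|\phi\|_1\|\phi\|_2-\frac12\iint\frac{|\phi(x)\phi(y)|}{|x-y|}\,dx\,dy\,,
\end{multline}
where
\[
 P(x):=\tfrac12|\nabla\omega(x)|^2+V(x)-\omega(x)\cdot\Lambda\omega(x)
 +\int\frac{|\Phi(y)|^2-\frac{a_0}2\big(\omega(x)\cdot\Phi(y)\big)^2}{|x-y|}\,dy\,.
\]
A priori, $P$ is only integrable on $B$. It is essential that it has a
derivative.

\begin{lemma}\label{lem:reg}
If the ball $B$ in Lemma~\ref{lem:mult} is chosen small enough, then
$P\in H^1_{\rm loc}(B)\cap L^\infty_{\rm loc}(B)$ and
$\rho\in W^{1,6}_{\rm loc}(B)$.
\end{lemma}

\begin{proof}
After relabelling the orbitals and shrinking $B$, we may assume that
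$|\varphi_1|\ge c$ on $B$. Let $i\ge2$ and $\chi\in C_0^\infty(B)$. Let
$\Psi_t(x)$ be obtained by rotating $\Phi(x)$ by the angle $t\chi(x)$ in the
plane of the first and the $i$th coordinate. This does not change the density.
So $\cL(\Psi_t)$ depends on $t$ only through $\frac12\int|\nabla\Psi_t|^2$, the
exchange part of $\cI$, and $\Gamma(\Psi_t)$. It is differentiable in $t$, and
by \eqref{eq:mult} its derivative at $t=0$ vanishes. This gives
\[
 \dv(\varphi_1\nabla\varphi_i-\varphi_i\nabla\varphi_1)=f_i\quad\text{in }B\,.
\]
Here $f_i$ is a sum of products of orbitals and of potentials
$(\varphi_k\varphi_l)*|\cdot|^{-1}$, so it is bounded. With
$v_i=\varphi_i/\varphi_1$, the equation reads $\dv(\varphi_1^2\nabla v_i)=f_i$.
Its coefficient is H\"older continuous, so $v_i\in C^1(B)$ by (T4). But then
\[
 \Delta v_i=\varphi_1^{-2}\big(f_i-\nabla(\varphi_1^2)\cdot\nabla v_i\big)\in L^2_{\rm loc}(B)\,,
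\]
and $v_i\in H^2_{\rm loc}(B)$ by (T5). Since $\omega$ is a smooth function of
$v_2,\dots,v_n$, we get $\omega\in C^1(B)\cap H^2_{\rm loc}(B)$. (If $n=1$,
then $\omega$ is constant on $B$.) Consequently
$|\nabla\omega|^2\in H^1_{\rm loc}(B)\cap L^\infty_{\rm loc}(B)$. The potential
$V$ is smooth on $B$, and the potentials $(\varphi_k\varphi_l)*|\cdot|^{-1}$
are $C^1$, because $\varphi_k\varphi_l\in L^1\cap L^\infty$. This proves the
claim about $P$.

Now let $\phi\in H^1\cap L^\infty$ have compact support in $B$. Insert $t\phi$
in \eqref{eq:scalar}, use \eqref{eq:major}, divide by $|t|$, and let $t\to0$
from both sides. By \eqref{eq:C2} and \eqref{eq:C1} the result is
\[
 \int_B\Big\{a(\rho)\nabla\rho\cdot\nabla\phi+\tfrac12a'(\rho)|\nabla\rho|^2\phi
 +b\cdot\nabla\phi+h\phi\Big\}=0\,,
\]
with $b\in L^\infty$ and $|h|\le C(1+|\nabla\rho|)+|P|$. Take
$\phi=a(\rho)^{-1/2}\chi$ with $\chi\in C_0^\infty(B)$. The two terms quadratic
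in $\nabla\rho$ cancel. Hence $v=\int_1^\rho a(u)^{1/2}du$ satisfies
$\Delta v=\dv\tilde b+\tilde h$, with $\tilde b\in L^\infty(B)$ and
$\tilde h\in L^2_{\rm loc}(B)$. By (T5), $v$ is in $W^{1,6}_{\rm loc}(B)$, and
then so is $\rho$.
\end{proof}

\subsection{The lower bound on the gradient of the density}

\begin{proof}[Proof of Lemma~\ref{lem:pure}]
Suppose that the set $A=\{x\in\Omega\,|\,|\nabla\rho|<q_0(\rho)\}$ has positive
measure. Countably many balls $B$ as in Lemma~\ref{lem:reg} cover $\Omega$, so
$|A\cap B|>0$ for one of them. The open set $B'=\{x\in B\,|\,\rho(x)\in\cN\}$
contains $A\cap B$. By Lemma~\ref{lem:reg} and Lemma~\ref{lem:W}\,(iv),
\[
 f:=m'(\rho)+P\in H^1_{\rm loc}(B')\,.
\]
By (T6) there is a point of $A\cap B$, which we take as the origin, such that
$|\nabla\rho(0)|<q_0(\rho(0))$ and, as $r\to0$,
\begin{gather}
 \sup_{|x|\le2r}\big|\rho(x)-\rho(0)-\nabla\rho(0)\cdot x\big|=o(r)\,,\label{eq:d1}\\
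 \int_{|x|\le2r}\big|f(x)-f(0)-\nabla f(0)\cdot x\big|\,dx=o(r^4)\,.\label{eq:d2}
\end{gather}
Fix $\delta>0$ with $|\nabla\rho(0)|+\delta<q_0(\rho(0))$, and fix a sign
$\varsigma\in\{+1,-1\}$ with $\varsigma f(0)\le0$. Consider the cone
\[
 K_r(x)=\rho(0)+\nabla\rho(0)\cdot x+\varsigma\delta\,(r-|x|)\,.
\]
Put $\phi_r=\varsigma\,\big(\varsigma(K_r-\rho)\big)_+$ for $|x|\le2r$, and
$\phi_r=0$ elsewhere. In other words, we replace $\rho$ in the ball by
$\max\{\rho,K_r\}$ or by $\min\{\rho,K_r\}$. By \eqref{eq:d1}, $\phi_r$
vanishes near $|x|=2r$ when $r$ is small. So $\phi_r\in H_0^1(B)$, and
\begin{equation}\label{eq:cone}
 \sup_x\big|\phi_r(x)-\varsigma\delta\,(r-|x|)_+\big|=o(r)\,.
\end{equation}

We insert $\phi_r$ in \eqref{eq:scalar}. The right side is $O(r^{13/2})$. On
$\{\phi_r=0\}$ the integrand on the left vanishes a.e. On $\{\phi_r\ne0\}$ we
have $\rho+\phi_r=K_r$, and $|\nabla K_r|<q_0(K_r)$ for small $r$, by the
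continuity of $q_0$. On this set, therefore,
\[
 \oW\big(\rho+\phi_r,|\nabla(\rho+\phi_r)|\big)-\oW(\rho,|\nabla\rho|)
 \le m(\rho+\phi_r)-m(\rho)\le m'(\rho)\phi_r-c\,\phi_r^2\,.
\]
The first inequality holds because $\oW\ge m$ everywhere. The second holds
because $m''(\rho(0))<0$, by Lemma~\ref{lem:W}\,(iv). Since
$\int\phi_r^2\ge cr^5$ by \eqref{eq:cone}, we conclude that
\begin{equation}\label{eq:contra}
 \int f\phi_r\ge cr^5-Cr^{13/2}.
\end{equation}

On the other hand, $|\phi_r|\le Cr$ and \eqref{eq:d2} give
\[
 \int f\phi_r=f(0)\int\phi_r+\nabla f(0)\cdot\int x\,\phi_r(x)\,dx+o(r^5)\,.
\]
The first term on the right is non-positive, by the choice of $\varsigma$. The
second is $o(r^5)$, by \eqref{eq:cone} and since $\int x\,(r-|x|)_+\,dx=0$.
This contradicts \eqref{eq:contra} for small $r$. Hence $|A|=0$.
\end{proof}

\subsection{Convergence of minimizing sequences}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(iii)}]
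Let $\{\Phi_k\}$ be a minimizing sequence for \eqref{eq:EKS}. Since
$\overline E\le\oE(\Phi_k)\le\cE(\Phi_k)\to\overline E$, it is also minimizing
for \eqref{eq:Ebar}. Take the subsequence, the limit $\Phi$ and the Young
measure $\nu_x$ from the proof of Lemma~\ref{lem:relaxed}. Equality holds in
\eqref{eq:Jensen}. So for a.e.\ $x$ there is equality in Jensen's inequality
for $\cW(\Phi(x),\cdot)$ and $\nu_x$.

If $\Phi(x)=0$, this function is strictly convex, and $\nu_x$ is a point mass.
If $\Phi(x)\ne0$, equality must hold for each of the two convex terms in the
definition of $\cW$. The first term forces $X^\perp$ to be constant on the
support of $\nu_x$. The second forces $X^T\Phi(x)$ to be constant there, by
\eqref{eq:lower} and Lemma~\ref{lem:W}\,(i). Again $\nu_x$ is a point mass. By
(T2), $\nabla\Phi_k\to\nabla\Phi$ a.e.\ along a further subsequence.

By Lemma~\ref{lem:W}\,(ii), the function
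$\cW(p,X)-\frac14|X|^2+C(|p|^2+|p|^{8/3})$ is non-negative and lower
semicontinuous for large $C$. We apply Fatou's lemma to it, and use that
$\int\cW(\Phi_k,\nabla\Phi_k)\to\int\cW(\Phi,\nabla\Phi)$. This gives
$\limsup_k\|\nabla\Phi_k\|_2\le\|\nabla\Phi\|_2$, so the convergence is strong
in $H^1$. The proof of Theorem~\ref{thm:main} is complete.
\end{proof}

\appendix

\section{Some auxiliary results}\label{app:lemmata}

\begin{lemma}\label{lem:W}
Assume {\rm(A1)--(A3)}.
\begin{enumerate}[\rm(i)]
\item $q_0$ is continuous on $(0,\infty)$, and $q_0(\rho)\le4\rho\sup F'$. The
 function $\xi\mapsto\oW(\rho,|\xi|)$ is convex on $\R^3$. If a probability
 measure with mean $\xi$, $|\xi|\ge q_0(\rho)$, gives equality in Jensen's
 inequality for this function, then it is a point mass.
\item $\cW$ is lower semicontinuous, convex in $X$, and satisfies
 \eqref{eq:bounds}.
\item For $\Psi$ in a bounded subset of $H^1$ and $t\in[\frac12,1]$,
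 $\ \oE(t\Psi)\le\oE(\Psi)+C(1-t)$.
\item $m$ is smooth on $\cN$, and $m''<0$ there.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The right side of \eqref{eq:Wq} is continuous in $(\rho,q)$ and strictly
increasing in $q$, so $q_0$ is continuous. It vanishes at $q=q_0$ if
$\rho\in\cN$, which means that $q_0=4\rho F'(s)/(1+\ell)$. This gives the
bound. By \eqref{eq:Wq}, $\partial_qW$ vanishes at $q_0$ and is strictly
increasing on $[q_0,\infty)$. Thus $\oW(\rho,\cdot)$ is non-decreasing and
convex, and strictly so on $[q_0,\infty)$. Convexity in $\xi$ follows.

A measure giving equality in Jensen's inequality is carried by the set where
the function coincides with its tangent plane at $\xi$. If $|\xi|>q_0$, this
set is $\{\xi\}$. If $|\xi|=q_0$, it is the closed ball of radius $q_0$, of
which $\xi$ is an extreme point.

(ii) Convexity follows from (i). The upper bound in \eqref{eq:bounds} follows
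from $\oW\le W$, $F\ge0$ and (A1). Since $F'(s)\to0$, we have
$F(s)\le\frac\eta2s+C_\eta$. Also $\frac\eta2q\le\eta q^2/(8\rho)+\eta\rho$.
Hence
\[
 W(\rho,q)\ge(1-\eta)\frac{q^2}{8\rho}-\eta\rho-C_\eta\rho^{4/3}.
\]
The right side increases with $q$, so by \eqref{eq:Wbar} it bounds $\oW$ as
well. This proves the lower bound. The function $\cW$ is continuous for
$p\ne0$. At $p=0$ it is lower semicontinuous by the lower bound, since $\eta$
is arbitrary.

(iii) Only the term containing $\oW$ needs an argument, since the others are
homogeneous in $t$. Let $\tau=t^2$ and $\bar q=\max\{q,q_0(\rho)\}$. By
\eqref{eq:Wbar}, $\oW(\tau\rho,\tau q)\le W(\tau\rho,\tau\bar q)$, with
equality at $\tau=1$. By (A1), (A2) and (i), for $\tau\in[\frac14,1]$,
\[
 \Big|\frac{d}{d\tau}W(\tau\rho,\tau\bar q)\Big|
 \le C\Big(\frac{\bar q^2}\rho+\bar q+\rho^{4/3}\Big)
 \le C\Big(\frac{q^2}\rho+\rho+\rho^{4/3}\Big)\,.
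\]
For $\rho=|\Psi|^2$ and $q=|\nabla\rho|$ the integral of the right side is
bounded.

(iv) Since $(F'/s)'<0$, the implicit function theorem shows that $q_0$, and
hence $m$, is smooth on $\cN$. We have $m(t\rho)\le W(t\rho,tq_0(\rho))$, with
equality at $t=1$. The term $q^2/(8\rho)$ contributes a linear function of $t$
to the right side. Therefore
$\rho^2m''(\rho)\le\frac{d^2}{dt^2}\exc(t\rho,tq_0(\rho))|_{t=1}$, which is
negative by (A3).
\end{proof}

The following standard results were used. All functions are defined on $\R^3$
or on an open subset of it.
\begin{enumerate}
\item[(T1)] If $\{u_k\}$ is bounded in $H^1(\R^3)$ and
 $\sup_y\int_{|x-y|\le1}|u_k|^2\to0$, then $u_k\to0$ in $L^{8/3}(\R^3)$
 \cite[Lemma~I.1]{Lions}.
\item[(T2)] Let $u_k\to u$ and $X_k\rightharpoonup X$ in $L^2$. Along a
 subsequence there are probability measures $\nu_x$ with mean $X(x)$ (the Young
 measure) such that
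 \[
  \liminf_k\int f(u_k,X_k)\ge\iint f(u(x),Y)\,d\nu_x(Y)\,dx
 \]
 for every lower semicontinuous $f\ge0$. If $\nu_x$ is a point mass for a.e.\
 $x$, then $X_k\to X$ locally in measure \cite{Balder,Pedregal}.
\item[(T3)] Let $\kappa\in(1,3)$. If $\int_{B_r}|\nabla u|^2\le Cr^\kappa$ for
 all balls of radius $r\le r_0$, then $u$ is uniformly H\"older continuous with
 exponent $(\kappa-1)/2$ \cite[Theorem~7.19]{GT}.
\item[(T4)] If $a>0$ is H\"older continuous, $v\in H^1_{\rm loc}$, and
 $\dv(a\nabla v)\in L^\infty$, then $v\in C^1$ \cite[Section~8.11]{GT}.
\item[(T5)] Let $v\in H^1_{\rm loc}$ satisfy $\Delta v=\dv b+h$, with
 $b\in L^\infty_{\rm loc}$ and $h\in L^2_{\rm loc}$. Then
 $v\in W^{1,6}_{\rm loc}$, and $v\in H^2_{\rm loc}$ if $b=0$. This follows from
 the Calder\'on-Zygmund inequality \cite[Theorem~9.9]{GT}, Sobolev's inequality
 and Weyl's lemma.
\item[(T6)] A continuous function in $W^{1,6}_{\rm loc}$ is differentiable
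 a.e., with derivative equal to its weak gradient. A function
 $f\in W^{1,1}_{\rm loc}$ satisfies \eqref{eq:d2} around a.e.\ point
 \cite[Sections~6.1 and 6.2]{EG}.
\end{enumerate}

\section{The functionals BLYP and B3LYP}\label{app:B3LYP}

In this appendix we prove Proposition~\ref{prop:B3LYP}. We write
$\partial_t^2$ for the operation
$u\mapsto\frac{d^2}{dt^2}u(t\rho,tq)|_{t=1}$ which occurs in (A3).

\smallskip\noindent\emph{Exchange.}
For $x>0$ let $\vartheta=x\,d/dx$, and put
\[
 \tau=\arsinh x\,,\quad\nu=\frac{\tanh\tau}{\tau}\,,\quad w=\frac1{1+x^2}\,,\quad
 \mu=1+\nu\,,\quad D=6\beta x\tau\,,\quad\lambda=\frac D{1+D}\,.
\]
Then $0<w\le\nu<1$, $\vartheta\nu=\nu(w-\nu)$, $\vartheta D=\mu D$, and
$\vartheta\lambda=\mu\lambda(1-\lambda)$. Hence $\vartheta G=kG$, where
\begin{equation}\label{eq:k}
 k=2-\mu\lambda\in(0,2)\,,\qquad
 \vartheta k=\lambda\nu(\nu-w)-\mu^2\lambda(1-\lambda)\,.
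\end{equation}
Since $\tau\ge\ln(2x)$, minimizing in $x$ gives
\[
 \frac{1+D}{x}\ge\frac1x+6\beta\ln(2x)\ge6\beta\Big(1+\ln\frac1{3\beta}\Big)>\frac1{7.4}\,.
\]
It follows that
\begin{equation}\label{eq:Gnum}
 0<G'\le\frac{2\beta x}{1+D}\le0.063\,,\qquad
 (1-\lambda)G=\frac{\beta x^2}{(1+D)^2}\le0.23\,.
\end{equation}
Moreover $G'\le1/(3\tau)\to0$ as $x\to\infty$, and
$xG''=(\vartheta k+k^2-k)G/x$ is bounded. From \eqref{eq:k},
\[
 \vartheta\Big(\frac{G'}x\Big)=\frac{G}{x^2}\big(\vartheta k+k^2-2k\big)
 =\frac{\lambda G}{x^2}\Big[2\nu^2-1-\nu w-2\mu^2(1-\lambda)\Big]\,.
\]
The bracket is negative if $\nu^2\le\frac12$. If $\nu^2>\frac12$, then
$\tau<\sqrt2$, so $x<2$ and $\lambda<\frac12$. In that case
$2\mu^2(1-\lambda)>1>2\nu^2-1$, and the bracket is again negative. This proves
(A2).

Next, \eqref{eq:k}, $1\le\mu\le2$ and \eqref{eq:Gnum} give
\begin{align*}
 (\vartheta-1)(\vartheta-4)G&=\big(-2+\mu\lambda+\mu^2\lambda^2+\vartheta k\big)G\\
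 &\ge\big(-2+\lambda+\lambda^2-4\lambda(1-\lambda)\big)G
 =-(2+5\lambda)(1-\lambda)G\ge-1.61\,.
\end{align*}
Under $(\rho,q)\mapsto(t\rho,tq)$ the variable $x=2^{1/3}q\rho^{-4/3}$ is
multiplied by $t^{-1/3}$. Thus
$\partial_t^2(\rho^{4/3}G)=\frac19\rho^{4/3}(\vartheta-1)(\vartheta-4)G$. Using
$a_x\le1-a_0$ and $a_0\le\frac12$, we obtain
\begin{equation}\label{eq:xconc}
 \partial_t^2\Big[-(1-a_0)c_x\rho^{4/3}-\rho^{4/3}F\Big]
 \le-\frac{1-a_0}{9}\big(4c_x-2^{-1/3}\cdot1.61\big)\rho^{4/3}\le-0.09\,\rho^{4/3}.
\end{equation}

\smallskip\noindent\emph{Local correlation terms.}
By \eqref{eq:VWN}, the function $\psi=-\rho\,\epsilon_{\rm VWN}'$ is positive,
increasing in $\rho$, and at most $C\rho^{1/3}$. So
$0\le-\epsilon_{\rm VWN}\le C\rho^{1/3}$, and
$(\rho\,\epsilon_{\rm VWN})'=\epsilon_{\rm VWN}-\psi$ is decreasing and
$O(\rho^{1/3})$.

From now on let $r=\rho^{1/3}$ and $\vartheta=r\,d/dr$. Then $\vartheta z=-z$
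and $\vartheta j=-j(1-j)$. For a positive function $M(r)$, with
$L=\vartheta\ln M$,
\begin{equation}\label{eq:M}
 \partial_t^2(\rho M)=\tfrac19\rho\,(\vartheta^2+3\vartheta)M
 =\tfrac19\rho M\,\big(L^2+3L+\vartheta L\big)\,.
\end{equation}
For $M=(1-j)\ee^{-\epsilon z}$ with $\epsilon\in\{0,1\}$, we have
$L=\epsilon z+j>0$ and $\vartheta L\ge-L$. So $\rho M$ is convex. Also
$0<(\rho M)'=M(1+L/3)\le Cr$. Thus the last two terms in \eqref{eq:g} are
non-positive and concave, and $g$ satisfies (A1).

\smallskip\noindent\emph{The gradient term of the correlation energy.}
By \eqref{eq:l},
\begin{equation}\label{eq:lnum}
 0\le\ell\le0.0082\,\ee^{-z}z(10+7z)<0.07\,,
\end{equation}
and $\rho\ell'=\frac13\vartheta\ell$ is bounded. This completes the proof of
(A1). We have $4F''(0)=8\cdot2^{1/3}\beta a_x$, which lies between
$0.0423\,a_x$ and $0.0424\,a_x$. For $a_x\ge0.72$, this and \eqref{eq:lnum}
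show that $\cN\supset(0,2\cdot10^{-5}]$.

It remains to prove (A3). Let $\rho\in\cN$ and $q=q_0(\rho)$. Then $r<0.0424$,
so $z>5$. The function $\ell$ is a combination, with non-negative coefficients,
of the functions $M=\ee^{-z}z^ij^l$ with $i,l\in\{1,2\}$. For these,
$L=z-i-l(1-j)\in[0,z-1]$ and $\vartheta L\le-z$, so that
$L^2+3L+\vartheta L\le z^2$. By \eqref{eq:M} and \eqref{eq:lnum},
\[
 \partial_t^2(\rho\ell)\le\frac{\rho z^2\ell}{9}
 =\frac{\rho^{4/3}z^3\ell}{9\,\mathsf c}
 \le\frac{0.0082}{9\,\mathsf c}\,\ee^{-z}z^4(10+7z)\,\rho^{4/3}\le0.7\,\rho^{4/3}.
\]
In the last step we used that $\ee^{-z}z^4(10+7z)$ is decreasing for $z\ge5$,
and less than $190$ at $z=5$. The quotient $q/\rho$ is invariant under
$(\rho,q)\mapsto(t\rho,tq)$. By Lemma~\ref{lem:W}\,(i), whose proof does not
use (A3), and by \eqref{eq:Gnum}, we have
$q^2/(8\rho^2)\le2(0.063)^2<0.008$. Therefore
\[
 \partial_t^2\Big[\ell(\rho)\frac{q^2}{8\rho}\Big]\le0.006\,\rho^{4/3}.
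\]
Adding this to \eqref{eq:xconc}, and using the concavity of the local
correlation terms, we get $\partial_t^2\exc\le-0.08\,\rho^{4/3}<0$. This is
(A3).\qed

\begin{thebibliography}{99}

\bibitem{AC} A.~Anantharaman and E.~Canc\`es, \emph{Existence of minimizers for
Kohn-Sham models in quantum chemistry}, Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire \textbf{26} (2009), 2425--2455.

\bibitem{Balder} E.~J. Balder, \emph{A general approach to lower semicontinuity
and lower closure in optimal control theory}, SIAM J. Control Optim.
\textbf{22} (1984), 570--598.

\bibitem{B88} A.~D. Becke, \emph{Density-functional exchange-energy
approximation with correct asymptotic behavior}, Phys. Rev. A \textbf{38}
(1988), 3098--3100.

\bibitem{B93} A.~D. Becke, \emph{Density-functional thermochemistry. III. The
role of exact exchange}, J. Chem. Phys. \textbf{98} (1993), 5648--5652.

\bibitem{CGP} \'E.~Canc\`es, D.~Gontier, and S.~Perrin-Roussel, \emph{Kohn-Sham
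models for encapsulated two-dimensional materials}, arXiv:2606.11785 (2026).

\bibitem{CP} P.~Celada and S.~Perrotta, \emph{On the minimum problem for
nonconvex, multiple integrals of product type}, Calc. Var. Partial Differential
Equations \textbf{12} (2001), 371--398.

\bibitem{Cellina} A.~Cellina, \emph{On minima of a functional of the gradient:
sufficient conditions}, Nonlinear Anal. \textbf{20} (1993), 343--347.

\bibitem{CC} A.~Cellina and G.~Colombo, \emph{On a classical problem of the
calculus of variations without convexity assumptions}, Ann. Inst. H. Poincar\'e
Anal. Non Lin\'eaire \textbf{7} (1990), 97--106.

\bibitem{DSS} A.~Dall'Acqua, T.~\O stergaard S\o rensen, and E.~Stockmeyer,
\emph{Hartree-Fock theory for pseudorelativistic atoms}, Ann. Henri Poincar\'e
\textbf{9} (2008), 711--742.

\bibitem{EG} L.~C. Evans and R.~F. Gariepy, \emph{Measure theory and fine
properties of functions}, CRC Press, 1992.

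\bibitem{Friesecke} G.~Friesecke, \emph{A necessary and sufficient condition
for nonattainment and formation of microstructure almost everywhere in scalar
variational problems}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{124} (1994),
437--471.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial
differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{Gontier} D.~Gontier, \emph{Existence of minimizers for Kohn-Sham
within the local spin density approximation}, Nonlinearity \textbf{28} (2015),
57--76.

\bibitem{KS} W.~Kohn and L.~J. Sham, \emph{Self-consistent equations including
exchange and correlation effects}, Phys. Rev. \textbf{140} (1965),
A1133--A1138.

\bibitem{LeBris} C.~Le~Bris, \emph{Quelques probl\`emes math\'ematiques en
chimie quantique mol\'eculaire}, Ph.D. thesis, \'Ecole Polytechnique, 1993.

\bibitem{LYP} C.~Lee, W.~Yang, and R.~G. Parr, \emph{Development of the
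Colle-Salvetti correlation-energy formula into a functional of the electron
density}, Phys. Rev. B \textbf{37} (1988), 785--789.

\bibitem{Lieb} E.~H. Lieb, \emph{Variational principle for many-fermion
systems}, Phys. Rev. Lett. \textbf{46} (1981), 457--459.

\bibitem{LS} E.~H. Lieb and B.~Simon, \emph{The Hartree-Fock theory for Coulomb
systems}, Comm. Math. Phys. \textbf{53} (1977), 185--194.

\bibitem{Lions} P.-L. Lions, \emph{The concentration-compactness principle in
the calculus of variations. The locally compact case, part 2}, Ann. Inst. H.
Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 223--283.

\bibitem{Man} F.~Manganello, \emph{Ground states of the Kohn-Sham energy with
prescribed occupation numbers}, arXiv:2612.16872 (2026).

\bibitem{MSSP} B.~Miehlich, A.~Savin, H.~Stoll, and H.~Preuss, \emph{Results
obtained with the correlation energy density functionals of Becke and Lee, Yang
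and Parr}, Chem. Phys. Lett. \textbf{157} (1989), 200--206.

\bibitem{Pedregal} P.~Pedregal, \emph{Parametrized measures and variational
principles}, Birkh\"auser, 1997.

\bibitem{SDCF} P.~J. Stephens, F.~J. Devlin, C.~F. Chabalowski, and M.~J.
Frisch, \emph{Ab initio calculation of vibrational absorption and circular
dichroism spectra using density functional force fields}, J. Phys. Chem.
\textbf{98} (1994), 11623--11627.

\bibitem{Sychev} M.~A. Sychev, \emph{Characterization of homogeneous scalar
variational problems solvable for all boundary data}, Proc. Roy. Soc. Edinburgh
Sect. A \textbf{130} (2000), 611--631.

\bibitem{Visintin} A.~Visintin, \emph{Strong convergence results related to
strict convexity}, Comm. Partial Differential Equations \textbf{9} (1984),
439--466.

\bibitem{VWN} S.~H. Vosko, L.~Wilk, and M.~Nusair, \emph{Accurate
spin-dependent electron liquid correlation energies for local spin density
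calculations: a critical analysis}, Can. J. Phys. \textbf{58} (1980),
1200--1211.

\end{thebibliography}

\end{document}
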